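\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\leqdef}{\vcentcolon=}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\Imag}{\operatorname{Im}}
\allowdisplaybreaks

\title{Asymptotically exact bounds for the median of the generalized hyperbolic and variance-gamma distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The median of the generalized hyperbolic distribution can be written as $\beta\gamma^{-2}[\lambda-c+\sqrt{(\lambda-c)^2+\delta^2\gamma^2}]$, and Gaunt and Ouimet \cite{go26} recently located the shift $c$ in an interval of length $1/2$. We exhibit an elementary function $h_0$ of the parameters such that $h_0<\lambda/c<h_0+12/5$. This holds for all admissible parameters with $\lambda\neq0$ and $\beta>0$, and the additive constants $0$ and $12/5$ are best possible. The new interval for $c$ always lies inside the old one, and its length is less than $3|\lambda|/(5\lambda^2+5\delta^2\gamma^2)$. We also prove that $|c|$ decreases strictly with $\beta/\gamma$ and with $\delta\gamma$. For the variance-gamma distribution, we show that the mean minus the median increases strictly with the shape parameter. This is the analogue of the Chen--Rubin conjecture, and it gives the optimal additive bounds for every degree of asymmetry.
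\end{abstract}

\section{Introduction}

\subsection{The generalized hyperbolic and variance-gamma distributions}

The generalized hyperbolic (GH) laws of Barndorff-Nielsen \cite{b77} are standard models for skewed and heavy-tailed data, especially in finance \cite{bs03}. We define them as normal variance-mean mixtures \cite{bks82}. Call $\lambda\in\R$ and $\delta,\gamma\geq0$ \emph{admissible} if $\delta>0$ whenever $\lambda\leq0$, and $\gamma>0$ whenever $\lambda\geq0$. Let $W$ have the generalized inverse Gaussian density, proportional to
\begin{equation}\label{gig}
v^{\lambda-1}\exp\{-(\delta^2/v+\gamma^2v)/2\},\qquad v>0,
\end{equation}
and let $N$ be an independent standard normal variable. With $\alpha=\sqrt{\beta^2+\gamma^2}$, the law of
\begin{equation}\label{mix}
X=\beta W+\sqrt{W}N
\end{equation}
is $\mathrm{GH}(\lambda,\alpha,\beta,\delta,0)$. A location parameter only translates the median, and changing the sign of $\beta$ reflects it. We therefore take $\beta>0$ throughout. Then $\PP(X\leq0)<1/2$, so $\Med(X)>0$.

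The boundary case $\gamma=0$ is the GH skew Student $t$-distribution. The boundary case $\delta=0$ is the variance-gamma (VG) distribution \cite{fgs25}. In that case we write $X=V_{r,\theta,\sigma}$, where $r=2\lambda$, $\theta=\beta/\gamma^2$ and $\sigma=1/\gamma$; the mean is $r\theta$.

\subsection{Known bounds for the median}

The existing GH bounds are members of the family
\[
u_c\leqdef\frac{\beta}{\gamma^2}\Big[\lambda-c+\sqrt{(\lambda-c)^2+\delta^2\gamma^2}\Big],\qquad c\in\R.
\]
For $\gamma=0$ we use the limiting values, $u_c=\beta\delta^2/(2(c-\lambda))$ if $c>\lambda$ and $u_c=\infty$ otherwise. The map $c\mapsto u_c$ is strictly decreasing where it is positive and finite, and it takes every positive value. Hence there is a unique number $c_X$, which we call the \emph{shift} of $X$, with
\[
\Med(X)=u_{c_X}.
\]

Gaunt and Merkle \cite{gm21} posed five conjectures on these and related medians, and Gaunt and Ouimet \cite{go26} proved them. For $\delta,\gamma>0$, Theorems 2.6 and 2.7 of \cite{go26} say that
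\begin{equation}\label{old}
0<c_X<\tfrac12\quad(\lambda>0),\qquad c_X=0\quad(\lambda=0),\qquad -\tfrac12<c_X<0\quad(\lambda<0).
\end{equation}
To our knowledge, these are the best bounds available. For the VG distribution, \cite[Corollary 2.3]{go26} shows that the median decreases with $\sigma$, and that
\begin{equation}\label{oldvg}
\begin{aligned}
0\vee(r-1)\theta<\Med(V_{r,\theta,\sigma})&<r\theta e^{-2/(3r)},&& r>0,\\
\Med(V_{r,\theta,\sigma})&\leq(r-2+2\log2)\theta,&& r\geq2.
\end{aligned}
\end{equation}
The constants in \eqref{old} and \eqref{oldvg} come from limiting cases. They do not show where in the interval the median lies for given parameters.

More is known for the gamma distribution. Chen and Rubin \cite{cr86} conjectured that its mean minus its median increases with the shape parameter. This was proved for integer shapes by Alm \cite{alm03} and Alzer \cite{a05}, and for all shapes by Berg and Pedersen \cite{bp06}. For sums of many independent and identically distributed variables, Haldane \cite{h42} and Hall \cite{h80} identified the limit of the mean minus the median as the third cumulant divided by six times the variance. These limit theorems do not give an inequality for a fixed number of summands.

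\subsection{Summary of our contributions and outline of the paper}

Theorem \ref{thm:main} determines $\lambda/c_X$ to within the additive constant $12/5$ over the whole GH family, including both boundary cases. The resulting bounds for $c_X$ have ratio tending to $1$ as $\lambda^2+\delta^2\gamma^2\to\infty$, uniformly in $\beta$. Theorem \ref{thm:mono} extends the VG monotonicity theorem of \cite{go26} to the GH family. Theorem \ref{thm:vg} is the VG analogue of the Chen--Rubin conjecture, and it shows that the Haldane--Hall limit is a bound for every $r$.

We start from the symmetrized integral that \cite[Section 4.2]{go26} used for the VG distribution function, and the proof of Theorem \ref{thm:mono} adapts the sign-change argument given there. The other two theorems need two further ingredients. The first is a scaling inequality (Lemma \ref{lem:scale}), which traps the equation for a GH median between a linear equation and the equation for a VG median. The second is a monotonicity property of the phase of the VG inversion integral along its path of steepest descent (Lemma \ref{lem:contour}). Such paths are classical in saddlepoint approximation \cite{d87}; here we use one to obtain exact inequalities.

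Section \ref{sec:results} contains the statements, Section \ref{sec:aux} the lemmas, and Section \ref{sec:proofs} the proofs of the main results.

\section{Main results}\label{sec:results}

For $A,B>0$, let
\[
h(A,B)\leqdef\frac{6A(A+B)}{3A+2B}=6\Big(\frac2A+\frac1{A+B}\Big)^{-1}.
\]
This function is increasing in each variable and homogeneous of degree one, and $2A<h(A,B)<3A$. Set
\[
D\leqdef\delta\gamma,\qquad \Lambda\leqdef\sqrt{\lambda^2+D^2},\qquad h_0\leqdef h(\Lambda,\beta u_0).
\]

\begin{theorem}\label{thm:main}
Let $X\sim\mathrm{GH}(\lambda,\alpha,\beta,\delta,0)$ have admissible parameters, with $\beta>0$ and $\lambda\neq0$. Then
\begin{equation}\label{main}
1\vee h_0<\frac{\lambda}{c_X}<h_0+\frac{12}{5}.
\end{equation}
In particular,
\begin{equation}\label{main2}
u_{\lambda/h_0}<\Med(X)<u_{\lambda/(h_0+12/5)}\qquad\text{if }\lambda>0,
\end{equation}
and both inequalities in \eqref{main2} are reversed if $\lambda<0$.

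The constants are best possible. For each fixed $\lambda\neq0$, the supremum of $\lambda/c_X-h_0$ over the other parameters is $12/5$. For each fixed $\lambda$ with $|\lambda|\geq1/2$, the infimum is $0$.
\end{theorem}

\begin{remark}
Since $h_0>2\Lambda\geq2|\lambda|$, Theorem \ref{thm:main} strictly improves both sides of \eqref{old} whenever $\lambda\neq0$. It confines $c_X$ to an interval of length less than $3|\lambda|/(5\Lambda^2)$. For the hyperbolic distribution with $\lambda=\beta=\gamma=1$, the enclosures of $\Med(X)$, rounded outwards, are as follows.
\[
\begin{array}{c|cc}
\delta&\text{from \eqref{old}}&\text{from \eqref{main2}}\\ \hline
1&(1.6180,\ 2.4143)&(1.9534,\ 2.1342)\\
10&(10.5124,\ 11.0499)&(11.0048,\ 11.0089)
\end{array}
\]
\end{remark}

The next theorem describes how the shift varies with the parameters. Here $K_\nu$ is the modified Bessel function of the second kind. Monotonicity in $k$ for $D=0$ is \cite[Theorem 2.2]{go26}.

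\begin{theorem}\label{thm:mono}
Fix $\lambda\neq0$ and suppose that $\gamma>0$.
\begin{enumerate}
\item The shift depends only on $D$ and $k\leqdef\beta^2/\gamma^2$, and $|c_X|$ is strictly decreasing in each of them. Its infimum is $0$ and its supremum is $\min\{|\lambda|,1/2\}$.
\item Fix also $\delta,\gamma>0$. If $\lambda>0$, then $\beta\mapsto\Med(X)/\beta$ is strictly increasing and
\begin{equation}\label{ends}
\frac{\delta}{\gamma}\frac{K_{\lambda+1/2}(D)}{K_{\lambda-1/2}(D)}<\frac{\Med(X)}{\beta}<\Med(W).
\end{equation}
If $\lambda<0$, the function is strictly decreasing and both inequalities are reversed. The outer terms in \eqref{ends} are its limits as $\beta\downarrow0$ and $\beta\to\infty$.
\end{enumerate}
\end{theorem}

For the VG distribution we also obtain monotonicity in the shape parameter.

\begin{theorem}\label{thm:vg}
Fix $\theta,\sigma>0$. The function $r\mapsto\EE[V_{r,\theta,\sigma}]-\Med(V_{r,\theta,\sigma})$ is strictly increasing on $(0,\infty)$. It tends to $0$ as $r\downarrow0$, and to $\theta(3\sigma^2+4\theta^2)/(3\sigma^2+6\theta^2)$ as $r\to\infty$.
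\end{theorem}

\begin{corollary}\label{cor:vg}
Let $\theta,\sigma>0$ and $s\leqdef\sqrt{\theta^2+\sigma^2}$. Then
\begin{align}
\Med(V_{r,\theta,\sigma})&>(r-1)\theta+\frac{2\theta^3}{3\sigma^2+6\theta^2},&& r>0,\label{vg1}\\
\Med(V_{r,\theta,\sigma})&\leq(r-2)\theta+(s+\theta)\log(1+\theta/s),&& r\geq2.\label{vg2}
\end{align}
For every pair $(\theta,\sigma)$, these are the best bounds of the form $r\theta-C(\theta,\sigma)$ on the stated ranges of $r$.
\end{corollary}

\begin{remark}
Since $(s+\theta)\log(1+\theta/s)<2\theta\log2$, Corollary \ref{cor:vg} strictly improves the bounds $(r-1)\theta$ and $(r-2+2\log2)\theta$ in \eqref{oldvg}. The exponential bound in \eqref{oldvg} can still be the better upper bound, for instance when $r$ is small. We do not know whether $c_X$ increases with $\lambda$ when $D>0$, and we do not treat the McKay Type I distribution, which is also studied in \cite{gm21,go26}.
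\end{remark}

\section{Auxiliary results}\label{sec:aux}

We use the following standard fact several times.

\begin{lemma}\label{lem:sign}
Let $g$ be integrable on an interval, with $\int g=0$. Suppose that $g>0$ almost everywhere to the left of an interior point $z_0$, and $g<0$ almost everywhere to its right. If $fg$ is integrable, then $\int fg>0$ when $f$ is strictly decreasing, and $\int fg<0$ when $f$ is strictly increasing.
\end{lemma}

\begin{proof}
We have $\int fg=\int(f-f(z_0))g$, and the last integrand has constant sign.
\end{proof}

Let $\Phi$ be the standard normal distribution function and let $H\leqdef\Phi-1/2$. Thus $H$ is odd, and concave on $(0,\infty)$. For $A,B>0$, define
\begin{align*}
w_{A,B}(y)&\leqdef H\big(2\sqrt B\sinh(y/2)\big)e^{-A(\cosh y-1)},\\
G(\lambda,a;A,B)&\leqdef\int_0^\infty w_{A,B}(y)\sinh(\lambda y-a\sinh y)\rd y.
\end{align*}
The integral converges absolutely if $|a|<A$, and also if $|a|=A$ and $\lambda a>0$. It is strictly increasing in $\lambda$, and it changes sign when $(\lambda,a)$ is replaced by $(-\lambda,-a)$. For $x>0$, put
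\[
a(x)\leqdef\frac{\gamma^2x}{2\beta}-\frac{\beta\delta^2}{2x},\qquad
A(x)\leqdef\frac{\gamma^2x}{2\beta}+\frac{\beta\delta^2}{2x}=\sqrt{a(x)^2+D^2},\qquad B(x)\leqdef\beta x.
\]
The function $a$ is strictly increasing, and $a(u_c)=\lambda-c$ whenever $0<u_c<\infty$. In particular, $c_X=\lambda-a(\Med(X))$.

\begin{lemma}\label{lem:pair}
For $x>0$, the difference $\PP(X>x)-1/2$ has the sign of $G(\lambda,a(x);A(x),B(x))$. If $\lambda\neq0$ and $m=\Med(X)$, then $0<a(m)/\lambda<1$ and
\begin{equation}\label{medeq}
G\big(|\lambda|,|a(m)|;A(m),B(m)\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mix},
\begin{equation}\label{cond}
\PP(X>x)-\tfrac12=\EE\big[H\big((\beta W-x)/\sqrt W\big)\big].
\end{equation}
Write $W=(x/\beta)e^y$. The argument of $H$ becomes $2\sqrt{B(x)}\sinh(y/2)$. By \eqref{gig}, the density of $y$ is proportional to $\exp\{\lambda y-a(x)\sinh y-A(x)\cosh y\}$. Adding the contributions of $y$ and $-y$ proves the first claim, and so $G$ vanishes at $x=m$.

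Let $\lambda>0$. On $(0,\infty)$, the function $\lambda y-a\sinh y$ is positive if $a\leq0$ and negative if $a\geq\lambda$. Hence $0<a(m)<\lambda$. The case $\lambda<0$ and \eqref{medeq} follow from the symmetry of $G$.
\end{proof}

The next lemma describes the effect of multiplying $\lambda$ and $a$ by a common factor.

\begin{lemma}\label{lem:scale}
Let $0<a<\lambda$, $a\leq A$ and $B>0$, and suppose that $G(\lambda,a;A,B)=0$. Then
\[
\int_0^\infty w_{A,B}(y)(\lambda y-a\sinh y)\rd y>0
\qquad\text{and}\qquad G(\lambda A/a,A;A,B)\leq0.
\]
\end{lemma}

\begin{proof}
Write $w=w_{A,B}$ and $\psi(y)=\lambda y-a\sinh y$. The function $\psi$ increases from $0$ to a maximum $z_0>0$, attained at some $y_0>0$, and then decreases to $-\infty$. For $y>y_0$ and $s=2\sinh(y/2)$,
\[
\frac{w(y)}{|\psi'(y)|}=\frac{H(\sqrt Bs)}{s}\cdot e^{-As^2/2}\cdot\frac{1}{as/2-(\lambda-a)/s}.
\]
Each factor is positive and decreasing. So $w/|\psi'|$ is strictly decreasing on $(y_0,\infty)$.

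The image of the measure $w(y)\rd y$ under $\psi$ has density $f(z)=\sum_{y:\psi(y)=z}w(y)/|\psi'(y)|$. Let $0<z<z_0$. Then $z$ has a preimage in $(y_0,\infty)$, and the only preimage of $-z$ lies further to the right. Hence $f(z)>f(-z)$. For $z>z_0$ we have $f(z)=0<f(-z)$. The function
\[
g(z)\leqdef\big(f(z)-f(-z)\big)\sinh z,\qquad z>0,
\]
has integral $G(\lambda,a;A,B)=0$, so it satisfies the hypotheses of Lemma \ref{lem:sign}.

Multiplying $g$ by the strictly decreasing function $z/\sinh z$ gives $\int w\psi>0$. The second claim is trivial if $a=A$. If $\tau\leqdef A/a>1$, then $\sinh(\tau z)/\sinh z$ is strictly increasing, and so $G(\tau\lambda,A;A,B)=\int w\sinh(\tau\psi)<0$.
\end{proof}

The case $a=A$ of $G$ corresponds to the VG distribution, which we now normalize. For $q,\lambda>0$, let
\[
Y_\lambda\leqdef\Gamma_\lambda+\sqrt{q\Gamma_\lambda}\,N,\qquad c_q\leqdef\frac{2+3q}{6(1+q)},
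\]
where $\Gamma_\lambda$ is a gamma variable with shape $\lambda$ and unit scale, independent of $N$. This is \eqref{mix} with $\delta=0$, $\beta=1/q$ and $\gamma^2=2/q$. For these parameters,
\begin{equation}\label{Ypar}
a(x)=A(x)=x,\qquad B(x)=x/q.
\end{equation}

\begin{lemma}\label{lem:contour}
Fix $q>0$. There are positive continuous functions $\xi,S,R,\Theta$ on $(0,\pi)$, depending only on $q$, such that, for all $\lambda>c>0$,
\begin{equation}\label{contour}
\PP(Y_\lambda>\lambda-c)-\frac12=\frac1\pi\int_0^\pi e^{-\lambda S(t)+c\xi(t)}R(t)\sin\big(ct-\Theta(t)\big)\rd t,
\end{equation}
and the integral converges absolutely. The function $S$ is strictly increasing. The function $\Theta(t)/t$ is strictly decreasing and tends to $c_q$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the path.} Let $Q(z)\leqdef1-z-qz^2/2$. For $x\geq0$ and $t>0$ we have $\Imag Q(x+it)=-t(1+qx)<0$, so the principal branch of $\log Q$ is analytic there. With this branch, $\EE[e^{itY_\lambda}]=Q(it)^{-\lambda}$. For $0<t<\pi$, put
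\[
F(x,t)\leqdef-\frac{\Imag\big(e^{it}Q(x+it)\big)}{\sin t}=\frac{qx^2}2+x-1+(1+qx)\,t\cot t-\frac{qt^2}2.
\]
Since $F(0,t)<0$, the quadratic $F(\cdot,t)$ has exactly one positive root $\xi(t)$. This root is simple, hence smooth in $t$, and $F(x,t)$ has the sign of $x-\xi(t)$ for $x\geq0$. For fixed $x>0$, the function $F(x,\cdot)$ decreases strictly from a positive limit to $-\infty$. Therefore $\xi$ increases from $0$ to $\infty$ on $(0,\pi)$.

Let $T(t)\leqdef\xi(t)+it$. Then $e^{it}Q(T)$ is real, and the value of $\Imag Q(T)$ gives $Q(T)=e^{-it}\,t(1+q\xi)/\sin t$. Hence
\begin{equation}\label{Sdef}
\log Q(T)+T=S(t)\leqdef\log\frac{t(1+q\xi(t))}{\sin t}+\xi(t).
\end{equation}
Clearly $S>0$ and $S'>0$. Since $Q'(z)+Q(z)=-z(1+q+qz/2)$, differentiating \eqref{Sdef} gives
\[
\frac{T'}{T}=\frac{S'\,Q(T)}{-T^2(1+q+qT/2)}=Re^{-i\Theta},
\]
where $R\leqdef|T'/T|$, $\Theta\leqdef\omega_1+\omega_2$ and
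\[
\omega_1(t)\leqdef t-2\arctan\frac{\xi(t)}t,\qquad \omega_2(t)\leqdef\arctan\frac{qt}{2+2q+q\xi(t)}.
\]

\emph{Step 2: the phase.} We have
\[
\frac{\omega_2(t)}t=\int_0^{q/(2+2q+q\xi(t))}\frac{\mathrm{d}v}{1+t^2v^2},
\]
which is positive and decreasing, with limit $q/(2+2q)$ at $0$. Put $\kappa_0\leqdef1/(3+3q)$, so that $c_q=\kappa_0+q/(2+2q)$. It suffices to show that $\omega_1(t)/t$ is positive and strictly decreasing, with limit $\kappa_0$ at $0$.

For $0\leq\kappa\leq1/3$, let $\vartheta=(1-\kappa)t/2$ and $\Delta(\kappa,t)\leqdef t^{-3}F(t\tan\vartheta,t)\sin t$. By Step 1,
\begin{equation}\label{Dsign}
\Delta(\kappa,t)\text{ has the sign of }\omega_1(t)/t-\kappa.
\end{equation}
The addition formulas give
\begin{equation}\label{Delta}
\Delta(\kappa,t)=\frac{t-\sin t}{t^3}-\frac{2\sin(t/2)\sin(\kappa t/2)}{t^2\cos\vartheta}-\frac{q\sin(\kappa t)}{2t\cos^2\vartheta}.
\end{equation}
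In particular $\Delta(0,t)>0$, so $\omega_1>0$. Also $\Delta(\kappa,0+)=(1+q)(\kappa_0-\kappa)/2$.

We claim that $\Delta(\kappa,\cdot)$ is strictly decreasing on $(0,\pi)$. The first fraction in \eqref{Delta} equals $\frac12\int_0^1(1-v)^2\cos(tv)\rd v$, which is strictly decreasing. For the other two, the product formulas for the sine and cosine give
\[
\log\frac{\sin z}z=-\sum_{n\geq1}b_nz^{2n}\quad(|z|<\pi),\qquad
-\log\cos z=\sum_{n\geq1}(4^n-1)b_nz^{2n}\quad(|z|<\pi/2),
\]
with $b_n=n^{-1}\sum_{j\geq1}(j\pi)^{-2n}>0$. So the second and third fractions equal, respectively,
\begin{gather*}
\frac\kappa2\exp\Big\{\sum_{n\geq1}b_n\big[(4^n-1)(1-\kappa)^{2n}-1-\kappa^{2n}\big](t/2)^{2n}\Big\},\\
\frac{q\kappa}2\exp\Big\{\sum_{n\geq1}b_n\big[2(4^n-1)\big(\tfrac{1-\kappa}2\big)^{2n}-\kappa^{2n}\big]t^{2n}\Big\}.
\end{gather*}
Since $\kappa\leq1/3$, we have $(4^n-1)(1-\kappa)^{2n}\geq(16/9)^n-(4/9)^n\geq4/3>1+\kappa^{2n}$ and $(1-\kappa)/2\geq\kappa$. All the square brackets are therefore positive, and the claim follows.

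It follows that $\Delta(\kappa_0,t)<0$, so $\omega_1(t)/t<\kappa_0<1/3$ by \eqref{Dsign}. If $t_1<t_2$ and $\kappa=\omega_1(t_1)/t_1$, then $\Delta(\kappa,t_2)<\Delta(\kappa,t_1)=0$, and so $\omega_1(t_2)/t_2<\kappa$. Finally, $\Delta(\kappa,0+)>0$ for every $\kappa<\kappa_0$, so $\omega_1(t)/t\to\kappa_0$ as $t\downarrow0$.

\emph{Step 3: the integral.} The inversion formula of Gil-Pelaez \cite{gp51} reads
\[
\PP(Y_\lambda>\lambda-c)-\frac12=\frac1\pi\lim_{\varepsilon\downarrow0}\Imag\int_{i\varepsilon}^{i\infty}Q(z)^{-\lambda}e^{-(\lambda-c)z}\,\frac{\mathrm{d}z}z.
\]
By Cauchy's theorem, we may replace the imaginary axis by the path $T$, joining the two by circular arcs centred at $0$. The large arc contributes $o(1)$, since the integrand is $O(|z|^{-2\lambda-1})$ at infinity in the first quadrant. The small arc contributes $o(1)$, since the integrand is $O(1/|z|)$ there and the angle of the arc is $\arctan(\xi(t)/t)<t/2$. On the path, $Q(T)^{-\lambda}e^{-(\lambda-c)T}=e^{-\lambda S+c\xi}e^{ict}$ by \eqref{Sdef}, which gives \eqref{contour}.

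As $t\downarrow0$, we have $R(t)=O(1/t)$ and the sine is $O(t)$. As $t\uparrow\pi$, absolute convergence follows from the bound $O(|z|^{-2\lambda-1})$ and $|T'|\leq\xi'+1$.
\end{proof}

Since $0<\Theta(t)/t<c_q<1/2$, we note that
\begin{equation}\label{sinsign}
\sin(ct-\Theta(t))\text{ has the sign of }c-\Theta(t)/t,\qquad 0<c\leq c_q,\quad 0<t<\pi.
\end{equation}

\begin{lemma}\label{lem:vg}
For all $A,B>0$, we have $G\big(A+A/h(A,B),A;A,B\big)>0$.
\end{lemma}

\begin{proof}
Take $q=A/B$, so that $c_q=A/h(A,B)$. Take also $c=c_q$ and $\lambda=A+c_q$. By \eqref{sinsign}, the integrand in \eqref{contour} is positive, so $\PP(Y_\lambda>A)>1/2$. Now apply Lemma \ref{lem:pair} and \eqref{Ypar} with $x=A$.
\end{proof}

The last lemma collects the limits needed for the optimality assertions.

\begin{lemma}\label{lem:limits}
Fix $\lambda\neq0$ and $\delta,\gamma>0$, and let $\rho_\lambda(D)\leqdef K_{\lambda+1/2}(D)/K_{\lambda-1/2}(D)$. Then $\Med(X)/\beta$ tends to $(\delta/\gamma)\rho_\lambda(D)$ as $\beta\downarrow0$, and to $\Med(W)$ as $\beta\to\infty$. Moreover,
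\begin{equation}\label{iter}
\lim_{\delta\downarrow0}\,\lim_{\beta\downarrow0}|c_X|=\min\{|\lambda|,1/2\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $v>0$. By \eqref{cond} and dominated convergence, $\PP(X>\beta v)\to\PP(W>v)$ as $\beta\to\infty$, and
\[
\frac{\sqrt{2\pi}}\beta\Big(\PP(X>\beta v)-\frac12\Big)\to\EE[W^{1/2}]-v\,\EE[W^{-1/2}],\qquad\beta\downarrow0.
\]
Since $\EE[W^p]=(\delta/\gamma)^pK_{\lambda+p}(D)/K_\lambda(D)$, both limits of $\Med(X)/\beta$ follow.

As $K_{-\nu}=K_\nu$, we have $\rho_{-\lambda}=1/\rho_\lambda$. So, with $\ell=|\lambda|$,
\[
\lim_{\beta\downarrow0}|c_X|=\ell-\frac D2\Big(\rho_\ell(D)-\frac1{\rho_\ell(D)}\Big).
\]
As $D\downarrow0$, we have $K_\nu(D)\sim2^{|\nu|-1}\Gamma(|\nu|)D^{-|\nu|}$ for $\nu\neq0$, and $K_0(D)\sim-\log D$ \cite[Section 10.30]{nist}. Hence $\rho_\ell(D)\to\infty$ and $D\rho_\ell(D)/2\to0\vee(\ell-1/2)$, which proves \eqref{iter}.
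\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Let $m=\Med(X)$, $\ell=|\lambda|$, $a=|a(m)|$, $A=A(m)$ and $B=B(m)$. By Lemma \ref{lem:pair}, $0<a<\ell$ and $G(\ell,a;A,B)=0$. Put $c=\ell-a=|c_X|$. Then $\lambda/c_X=\ell/c>1$.

\medskip
\noindent\emph{Step 1: the lower bound.} By Lemmas \ref{lem:scale} and \ref{lem:vg},
\[
G(\ell A/a,A;A,B)\leq0<G\big(A+A/h(A,B),A;A,B\big).
\]
Since $G$ increases in its first argument, $\ell/a<1+1/h(A,B)$. That is,
\begin{equation}\label{imp1}
c<\frac a{h(A,B)}=\frac1{h(A/a,B/a)}.
\end{equation}
Now $A/a=\sqrt{1+D^2/a^2}\geq\Lambda/\ell$. Also, the function $a(x)/B(x)=(\gamma^2/\beta^2-\delta^2/x^2)/2$ is non-decreasing, and it has the sign of $\lambda$ at both $m$ and $u_0$. We have $m<u_0$ if $\lambda>0$ and $m>u_0$ if $\lambda<0$. In either case $a/B\leq\ell/(\beta u_0)$. Hence $h(A/a,B/a)\geq h_0/\ell$, and \eqref{imp1} gives $\ell/c>h_0$.

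\medskip
\noindent\emph{Step 2: an upper bound in terms of $A$ and $B$.} Let $Y$ have density proportional to $w_{A,B}(y)\sinh y$ on $(0,\infty)$, and let $U=\cosh Y-1$. The first inequality of Lemma \ref{lem:scale} says that $\ell\,\EE[Y/\sinh Y]>a$, or
\[
\frac c\ell>\EE\Big[1-\frac Y{\sinh Y}\Big].
\]
For $y>0$,
\[
(14+\cosh y)\sinh y-y(9+6\cosh y)=\sum_{n\geq3}\frac{4^n-12n+8}{(2n+1)!}\,y^{2n+1}>0.
\]
With $u=\cosh y-1$, this is the classical rational bound $1-y/\sinh y>5u/(15+6u)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{cs}
\frac c\ell>\EE\Big[\frac{5U}{15+6U}\Big]\geq\frac{5(\EE U)^2}{15\,\EE U+6\,\EE[U^2]},
\qquad\text{so}\qquad
\frac\ell c<\frac3{\EE U}+\frac65\,\frac{\EE[U^2]}{(\EE U)^2}.
\end{equation}
The density of $U$ is proportional to $H(\sqrt{2Bu})e^{-Au}$, and integration by parts shows that
\[
\int_0^\infty H(\sqrt{2Bu})e^{-Au}\rd u=\frac1{2A}\sqrt{\frac B{A+B}}.
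\]
Differentiating the logarithm of this identity once and twice in $A$, we find
\[
\EE U=\frac1A+\frac1{2(A+B)}=\frac3{h(A,B)},\qquad \operatorname{Var}U=\frac1{A^2}+\frac1{2(A+B)^2}.
\]
Let $z\leqdef A/(3A+2B)\in(0,1/3)$. Then $\EE[U^2]/(\EE U)^2=1+(1-z)^2+2z^2<2-z$. So \eqref{cs} yields
\begin{equation}\label{imp2}
\frac\ell c<h(A,B)+\frac{12}5-\frac{6z}5.
\end{equation}

\medskip
\noindent\emph{Step 3: passing to $h_0$.} If $\lambda>0$, then $A<\Lambda$ and $B<\beta u_0$. Hence $h(A,B)<h_0$, and \eqref{imp2} proves the upper bound in \eqref{main}.

Let $\lambda<0$. It is enough to show that $h_0\geq h(A,B)-6z/5$. For $b\in[a,\ell]$, set
\[
A_b=\sqrt{b^2+D^2},\qquad B_b=\frac{\beta^2\delta^2}{A_b+b},\qquad p_b=\frac b{A_b},\qquad z_b=\frac{A_b}{3A_b+2B_b}.
\]
The pair $(A_b,B_b)$ equals $(A,B)$ at $b=a$ and $(\Lambda,\beta u_0)$ at $b=\ell$, and $p_b$ is non-decreasing. Differentiation in $b$ gives $A_b'=p_b$, $B_b'=-B_b/A_b$ and $z_b'=z_b(1-3z_b)(1+p_b)/A_b$. Since $h(A_b,B_b)=3A_b(1-z_b)$,
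\begin{equation}\label{hder}
\frac{\mathrm{d}}{\mathrm{d}b}h(A_b,B_b)=3p_b(1-2z_b+3z_b^2)-3z_b(1-3z_b)\geq2p_b-\min\{\tfrac14,3z_b\}.
\end{equation}
This is non-negative wherever $p_b\geq1/8$. So $h_0\geq h(A,B)$ if $p_a\geq1/8$.

Suppose that $p_a<1/8$. Then $D>0$ and $1/z_b=3+2(\beta^2/\gamma^2)(1-p_b)$. Hence $z_b\leq8z/7$ wherever $p_b\leq1/8$, and the derivative in \eqref{hder} is at least $-24z/7$ on all of $[a,\ell]$. By \eqref{imp1}, this interval has length $c<a/(2A)<1/16$. Therefore $h_0\geq h(A,B)-3z/14$, which is enough.

This proves \eqref{main}. The bounds for $\Med(X)$ follow from the monotonicity of $c\mapsto u_c$.

\medskip
\noindent\emph{Step 4: optimality.} Fix $\lambda$ and $\gamma>0$. Let $\beta\downarrow0$ and then $\delta\downarrow0$, so that $h_0\to2\ell$. If $\ell\geq1/2$, then $\ell/c\to2\ell$ by \eqref{iter}. So the infimum of $\lambda/c_X-h_0$ is $0$.

For the supremum, fix $\delta>0$ and let $\beta\to\infty$. Then $h_0\to3\Lambda$. By Lemma \ref{lem:limits}, the quantities $a$, $A$ and $c$ converge, and we keep the same letters for their limits. By Step 1, $0\leq c\leq\ell/(3\Lambda)$. Since $B\to\infty$ and $a<A$ in the limit, dominated convergence in \eqref{medeq} gives
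\[
\int_0^\infty e^{-Au}\sinh\psi(y)\rd y=0,
\]
where $u=\cosh y-1$ and
\[
\psi(y)=cy-a(\sinh y-y)=c\sinh y-\ell(\sinh y-y).
\]
Now let $\delta\to\infty$. Then $A\to\infty$, $\Lambda-A\to0$ and $c=O(1/A)$. We have $|\psi|\leq(c+\ell u)\sqrt{2u}$ and $|\psi|\leq\ell(1+u)$. Since $|\sinh\psi-\psi|\leq|\psi|^3e^{|\psi|}$ and $\mathrm{d}u/\mathrm{d}y=\sinh y\geq\sqrt{2u}$, it follows that
\[
\Big|\int_0^\infty e^{-Au}\psi(y)\rd y\Big|\leq\int_0^\infty2u(c+\ell u)^3e^{\ell(1+u)-Au}\rd u=O(A^{-5}).
\]
On the other hand, $1-y/\sinh y=u/3-2u^2/15+O(u^3)$ uniformly for $u>0$. Thus
\[
\int_0^\infty e^{-Au}\psi(y)\rd y=\frac cA-\ell\int_0^\infty e^{-Au}\Big(1-\frac y{\sinh y}\Big)\rd u
=\frac cA-\frac\ell{3A^2}+\frac{4\ell}{15A^3}+O(A^{-4}).
\]
Hence $c/\ell=1/(3A)-4/(15A^2)+O(A^{-3})$, and so $\ell/c-3\Lambda\to12/5$. \qed

\subsection{Proof of Theorem \ref{thm:mono}}

Since $B(x)=k(A(x)+a(x))$, Lemma \ref{lem:pair} shows that $a=a(\Med(X))$ is the unique solution, in the range of $a(\cdot)$, of
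\[
G\big(\lambda,a;A,k(A+a)\big)=0,\qquad A=\sqrt{a^2+D^2}.
\]
So $c_X$ depends only on $\lambda$, $D$ and $k$.

Let $\tilde X$ have the same $\lambda$ and parameters $\tilde D\geq D$, $\tilde k\geq k$, with at least one inequality strict. Keep $a$ as above, and put $B=k(A+a)$, $\tilde A=(a^2+\tilde D^2)^{1/2}$ and $\tilde B=\tilde k(\tilde A+a)$. Then $\tilde A\geq A$ and $\tilde B>B$. As in \cite{go26}, we use that $xH'(x)/H(x)$ is strictly decreasing on $(0,\infty)$; indeed, its reciprocal is $\int_0^1e^{x^2(1-v^2)/2}\rd v$. Logarithmic differentiation then shows that $w_{\tilde A,\tilde B}/w_{A,B}$ is strictly decreasing. This ratio is also bounded.

The integrand in \eqref{medeq} changes sign once, from positive to negative. By Lemma \ref{lem:sign}, $G(|\lambda|,|a|;\tilde A,\tilde B)>0$, so $G(\lambda,a;\tilde A,\tilde B)$ has the sign of $\lambda$. By Lemma \ref{lem:pair} applied to $\tilde X$, we get $\lambda-c_{\tilde X}>a$ if $\lambda>0$, and $\lambda-c_{\tilde X}<a$ if $\lambda<0$. In both cases $|c_{\tilde X}|<|c_X|$.

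Theorem \ref{thm:main} gives $|c_X|<\min\{|\lambda|,|\lambda|/(2\Lambda)\}$. Letting $D\to\infty$ shows that the infimum is $0$, and the supremum follows from \eqref{iter}. This proves part 1.

For fixed $\lambda$, $\delta$ and $\gamma$, the ratio $u_c/\beta$ is a strictly decreasing function of $c$ alone. So part 2 follows from part 1 and Lemma \ref{lem:limits}. \qed

\subsection{Proof of Theorem \ref{thm:vg}}

Take $q=\sigma^2/(2\theta^2)$. Then $V_{r,\theta,\sigma}$ has the law of $2\theta Y_{r/2}$, and its mean minus its median is $2\theta c(r/2)$, where $c(\lambda)\leqdef\lambda-\Med(Y_\lambda)$. By \eqref{Ypar}, $c(\lambda)$ is the shift of $Y_\lambda$, and $h_0=h(\lambda,\lambda/q)=\lambda/c_q$. Theorem \ref{thm:main} therefore gives
\[
0<c(\lambda)<\lambda,\qquad\frac1{c_q}<\frac1{c(\lambda)}<\frac1{c_q}+\frac{12}{5\lambda}.
\]
Since $2\theta c_q=\theta(3\sigma^2+4\theta^2)/(3\sigma^2+6\theta^2)$, both limits follow.

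Let $\lambda_1<\lambda_2$ and $c=c(\lambda_1)$, so that $0<c<\min\{\lambda_1,c_q\}$. The integral in \eqref{contour} vanishes for $\lambda=\lambda_1$. By \eqref{sinsign} and the strict decrease of $\Theta(t)/t$, its integrand changes sign exactly once, from negative to positive. Replacing $\lambda_1$ by $\lambda_2$ multiplies the integrand by the strictly decreasing function $e^{-(\lambda_2-\lambda_1)S(t)}$. Lemma \ref{lem:sign}, applied to the negative of the integrand, gives $\PP(Y_{\lambda_2}>\lambda_2-c)<1/2$. Hence $c(\lambda_2)>c(\lambda_1)$. \qed

\subsection{Proof of Corollary \ref{cor:vg}}

By Theorem \ref{thm:vg}, $r\theta-\Med(V_{r,\theta,\sigma})$ lies strictly below its limit as $r\to\infty$. This is \eqref{vg1}, and it shows that the constant there is optimal.

The variable $V_{2,\theta,\sigma}$ has moment generating function $(1-2\theta z-\sigma^2z^2)^{-1}$ near $z=0$. So it has the law of $(s+\theta)E_1-(s-\theta)E_2$, where $E_1$ and $E_2$ are independent standard exponential variables. Thus
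\[
\PP(V_{2,\theta,\sigma}>x)=\frac{s+\theta}{2s}\,e^{-x/(s+\theta)},\qquad x\geq0,
\]
and $\Med(V_{2,\theta,\sigma})=(s+\theta)\log(1+\theta/s)$. So \eqref{vg2} is an equality at $r=2$, and Theorem \ref{thm:vg} gives it for $r>2$. \qed

\end{document}
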